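\documentclass[reqno, a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{example}[subsection]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\defn}{\textbf}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Orb}{\overline{\mathcal{O}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Directional cubes, product factors and transitivity]{Directional cubes, product factors and\\ the transitivity of regional proximality}
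\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a minimal system with two commuting transformations $S$ and~$T$, Donoso and Sun introduced the $(S,T)$-regionally proximal relation. They proved that it is an equivalence relation when the system is distal, and left the general case open. We show that the answer is negative, already for a Toeplitz subshift on which $S$ is minimal, and likewise for any number $d\geq 2$ of transformations. In fact, \emph{every closed reflexive symmetric relation on a compact metric space is a retract of an $(S,T)$-regionally proximal relation}. We also prove two positive results without distality. The closed equivalence relation which it generates always defines the maximal factor with a product extension, and the relation is transitive as soon as the orbit-closure relations of $S$ and $T$ are both closed.
\end{abstract}

\maketitle

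\section*{Introduction}
Several canonical factors of a minimal dynamical system are obtained by collapsing pairs of points which become indistinguishable inside a \emph{dynamical cube}. Such a relation is visibly closed, reflexive and symmetric. Its transitivity is the difficult part, and it is what makes the relation an explicit description of the factor.

This article settles the transitivity problem for the \emph{directional} cubes of commuting transformations. We separate two statements which come together in the distal case: that the relation determines the expected factor, and that it is transitive. The first turns out to be true for every minimal $\ZZ^{2}$-system. The second is false.

\subsection*{Background on regional proximality}
By a theorem of R.~Ellis and W.~H.~Gottschalk~\cite{Ellis-Gottschalk}, the regionally proximal relation generates the closed equivalence relation which defines the maximal equicontinuous factor. For minimal actions of abelian groups it is itself an equivalence relation~\cite{Veech, Ellis-Keynes}. This has recently been extended to commutative semigroups~\cite{BDGL}, but it fails for general groups~\cite{McMahon}. B.~Host, B.~Kra and A.~Maass~\cite{HKM} used cubes to define regionally proximal relations of higher order, and proved them transitive for minimal distal systems. S.~Shao and X.~Ye~\cite{Shao-Ye} then removed the distality assumption, and E.~Glasner, Y.~Gutman and X.~Ye~\cite{GGY} obtained a version for arbitrary groups. So for these relations transitivity survives outside the distal world, even though other properties of cubes do not~\cite{Tu-Ye}.

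\subsection*{Directional cubes}
Let $S$ and $T$ be commuting homeomorphisms which together act minimally on a compact metric space $X$. Following Host's work in ergodic theory~\cite{Host}, S.~Donoso and W.~Sun~\cite{Donoso-Sun} consider the closure $\Q_{S,T}$ of the set of all quadruples
\[
(x,\,S^{n}x,\,T^{m}x,\,S^{n}T^{m}x).
\]
They put $(x,y)\in\R_{S,T}$ when $\Q_{S,T}$ contains points of both forms $(x,y,a,a)$ and $(x,b,y,b)$. For $S=T$ this is the classical regionally proximal relation. They show that $\R_{S,T}$ is the diagonal exactly when $X$ is a factor of a product system. For \emph{distal} $X$ they show moreover that $\R_{S,T}$ is an equivalence relation, and that its quotient is the maximal factor with a product extension. C.~Cabezas, S.~Donoso and A.~Maass~\cite{CDM} extend the relation to $d$ commuting transformations, and again prove transitivity for distal systems. These papers leave open whether the analogue of the Shao--Ye theorem holds: is the relation an equivalence relation in every minimal system?

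\subsection*{Generation vs.\ transitivity}
In Section~\ref{Section-Product} we prove that, for every minimal system,
\begin{center}
\textit{$\R_{S,T}$ generates the relation which defines\\ the maximal factor with a product extension}
\end{center}
(Theorem~\ref{Theorem-Generation}). This is the directional counterpart of the Ellis--Gottschalk theorem. Its proof uses Ramsey's theorem in place of enveloping semigroups.

\subsection*{Closed orbit-closure relations}
In Section~\ref{Section-Transitivity} we prove that
\begin{center}
\textit{$S$ and $T$ have closed orbit-closure relations $\Rightarrow$ $\R_{S,T}$ is transitive}
\end{center}
(Theorem~\ref{Theorem-Transitivity}). The hypothesis holds, for instance, when $S$ and $T$ are both minimal, so this contains the classical theorem for a minimal homeomorphism.

\subsection*{Graphs as retracts}
Section~\ref{Section-Retracts} answers the question. We show that
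\begin{center}
\textit{every closed graph is a retract of some $(X,\R_{S,T})$}
\end{center}
(Theorem~\ref{Theorem-Retract}), where $S$ alone is minimal and uniquely ergodic. Hence $\R_{S,T}$ fails to be transitive for a Toeplitz subshift on three letters (Example~\ref{Example-Three}), and it can fail with $S$ minimal and $T$ distal (Example~\ref{Example-Distal}). No power of the relation need be transitive. Indeed, any prescribed countable ordinal number of steps may be necessary to reach the equivalence relation which it generates (Example~\ref{Example-Ordinals}). The answer is negative for all $d\geq 3$ as well (Example~\ref{Example-Higher}).

\section{Directional cubes}\label{Section-Cubes}
We recall the definitions from~\cite{Donoso-Sun} together with their immediate consequences.

\subsection*{Systems and cubes}
A \defn{system} $(X,S,T)$ is a non-empty compact metrisable space with two commuting homeomorphisms. It is \defn{minimal} when every orbit of the group generated by $S$ and $T$ is dense. A \defn{factor map} is a continuous surjection which commutes with both transformations. We write $\Orb_{S}(x)$ for the closure of $\{S^{n}x\mid n\in\ZZ\}$, and $\Q_{S}$ for the closure in $X^{2}$ of the set of all pairs $(x,S^{n}x)$. The same notations apply to~$T$. The elements of $\Q_{S,T}\subseteq X^{4}$, as defined in the introduction, are called \defn{cubes}.

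\begin{definition}
For a system $(X,S,T)$ we put
\begin{align*}
\R_{S}&=\{(x,y)\mid (x,y,a,a)\in\Q_{S,T}\text{ for some $a\in X$}\},\\
\R_{T}&=\{(x,y)\mid (x,b,y,b)\in\Q_{S,T}\text{ for some $b\in X$}\}.
\end{align*}
The \defn{$(S,T)$-regionally proximal relation} is $\R_{S,T}=\R_{S}\cap\R_{T}$. We shall also use the \defn{corner relation}
\[
\C=\{(x,y)\mid (x,y,y,y)\in\Q_{S,T}\}.
\]
\end{definition}

\begin{lemma}\label{Lemma-Basic}
In any system the following hold.
\begin{enumerate}
\item $\Q_{S,T}$ is invariant under $1\times S\times 1\times S$, under $1\times 1\times T\times T$, and under the diagonal actions of $S$ and $T$.
\item If $(x_{0},x_{1},x_{2},x_{3})$ is a cube, then so are $(x_{1},x_{0},x_{3},x_{2})$ and $(x_{2},x_{3},x_{0},x_{1})$. Moreover $(x_{0},x_{1})$, $(x_{2},x_{3})\in\Q_{S}$ and $(x_{0},x_{2})$, $(x_{1},x_{3})\in\Q_{T}$.
\item The relations $\Q_{S}$, $\Q_{T}$, $\R_{S}$, $\R_{T}$, $\R_{S,T}$ and $\C$ are closed, reflexive, and invariant under $S\times S$ and $T\times T$. The first five are symmetric. A factor map sends each of them into the corresponding relation of its codomain.
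\item $\C\subseteq\R_{S,T}$, \ $\R_{S}\subseteq\Q_{S}\cap(\Q_{T}\circ\Q_{T})$ \ and \ $\R_{T}\subseteq\Q_{T}\cap(\Q_{S}\circ\Q_{S})$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to check (i) and (ii) on the quadruples $(x,S^{n}x,T^{m}x,S^{n}T^{m}x)$, where they are clear. A factor map preserves such quadruples, hence it preserves cubes. Now (iii) and (iv) follow from the definitions, since a projection of a compact set is closed.
\end{proof}

\subsection*{Product extensions}
A \defn{product system} is one of the form $(Y\times W,\sigma\times 1,1\times\tau)$, where $\sigma$ and $\tau$ are homeomorphisms of $Y$ and $W$. A system \defn{has a product extension} when it is a factor of a product system. We need the following result, of which only the necessity of the conditions will be used.

\begin{theorem}[{\cite[Theorem~1.1]{Donoso-Sun}}]\label{Theorem-DS}
A minimal system has a product extension if and only if one, and then each, of the relations $\R_{S}$, $\R_{T}$ and $\R_{S,T}$ is the diagonal.
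\end{theorem}

\section{Product factors}\label{Section-Product}
In this section $(X,S,T)$ is a minimal system. We view one orbit as an infinite matrix with entries in $X$, and show that collapsing the corner relation makes the set of its rows totally bounded. This leads to Theorem~\ref{Theorem-Generation}.

\subsection*{Rows of an orbit}
We use the following standard form of Ramsey's theorem.

\begin{lemma}\label{Lemma-Ramsey}
Let $g(i,k,j)$, for natural numbers $i<k<j$, be points of a compact metric space. Then there is an infinite $H\subseteq\NN$ such that $g(i,k,j)$ converges when $i<k<j$ are taken in $H$ and $i\to\infty$.
\end{lemma}
\begin{proof}
For each $n\geq 1$, cover the space by finitely many sets of diameter less than~$1/n$. Ramsey's theorem gives infinite sets $H_{1}\supseteq H_{2}\supseteq\cdots$ such that $g$ sends all triples from $H_{n}$ into a single member of the $n$-th cover. Take $H=\{h_{1}<h_{2}<\cdots\}$ with $h_{n}\in H_{n}$.
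\end{proof}

\begin{notation}
Fix $x_{0}\in X$ and write $x(n,m)=S^{n}T^{m}x_{0}$. For all integers $n$, $n'$, $m$ and~$m'$, the quadruple
\begin{equation}\label{Rectangle}
\bigl(x(n,m),\,x(n',m),\,x(n,m'),\,x(n',m')\bigr)
\end{equation}
is a cube. Given a factor map $\pi\colon X\to X'$, the \defn{rows} of $\pi$ are the functions
\[
r_{n}\colon\ZZ\to X'\colon m\mapsto\pi(x(n,m)).
\]
We fix a metric on $X'$ and give the set of functions $\ZZ\to X'$ the supremum metric, for which it is complete.
\end{notation}

\begin{proposition}\label{Proposition-Rows}
If $\pi(x)=\pi(y)$ for all $(x,y)\in\C$, then the set of rows of $\pi$ is totally bounded.
\end{proposition}
\begin{proof}
Suppose it is not. Then there are $\epsilon>0$, integers $n_{i}$ for $i\in\NN$ and integers $m_{ij}$ for $i<j$ such that
\[
\dist\bigl(\pi(x(n_{i},m_{ij})),\,\pi(x(n_{j},m_{ij}))\bigr)>\epsilon.
\]
Apply Lemma~\ref{Lemma-Ramsey} to
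\[
g(i,k,j)=\bigl(x(n_{i},m_{ij}),\,x(n_{k},m_{ij}),\,x(n_{j},m_{ij})\bigr)\in X^{3},
\]
and call the limit $(p,c,q)$. Then $\pi(p)\neq\pi(q)$.

Take $i'<i<k<j$ in $H$, and form the cube~\eqref{Rectangle} with
\[
(n,n',m,m')=(n_{i},n_{k},m_{ij},m_{i'j}).
\]
Its first entry is the first component of $g(i,k,j)$. Its other entries are the middle components of $g(i,k,j)$, $g(i',i,j)$ and $g(i',k,j)$. Letting $i'\to\infty$, we find that $(p,c,c,c)$ is a cube.

Next take $i<k<j<j'$ in $H$ and
\[
(n,n',m,m')=(n_{j},n_{k},m_{ij},m_{ij'}).
\]
Now the first entry is the last component of $g(i,k,j)$, and the others are the middle components of $g(i,k,j)$, $g(i,j,j')$ and $g(i,k,j')$. So $(q,c,c,c)$ is a cube as well. It follows that $\pi(p)=\pi(c)=\pi(q)$, a contradiction.
\end{proof}

\begin{proposition}\label{Proposition-Product}
If the set of rows of $\pi\colon X\to X'$ is totally bounded, then $X'$ has a product extension.
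\end{proposition}
\begin{proof}
The closure $Y$ of the set of rows is a compact metric space. Since $S$ and $S^{-1}$ are uniformly continuous on $X'$ and $S\circ r_{n}=r_{n+1}$, the formula $\sigma(r)=S\circ r$ defines a homeomorphism of $Y$.

The evaluations $c_{m}\colon Y\to X'\colon r\mapsto r(m)$ are $1$-Lipschitz. By the Arzel\`a--Ascoli theorem, their closure $W$ for the uniform metric is compact. We have $T\circ c_{m}=c_{m+1}$, because this holds on the rows. So $\tau(c)=T\circ c$ defines a homeomorphism of $W$.

The map $Y\times W\to X'\colon(r,c)\mapsto c(r)$ is continuous, and $(\tau c)(r)=T(c(r))$. The identity $c(\sigma r)=S(c(r))$ holds for each $c_{m}$, hence for all $c\in W$. Thus the map is equivariant. Its image is non-empty, closed and invariant, so it is all of the minimal system $X'$.
\end{proof}

\subsection*{The maximal factor}
The closed equivalence relation \defn{generated} by a relation is the smallest one which contains it. If the given relation is invariant, then so is the generated one, and the quotient is again a system.

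\begin{theorem}\label{Theorem-Generation}
In any minimal system, the relations $\C$, $\R_{S,T}$, $\R_{S}$ and $\R_{T}$ all generate the same closed equivalence relation $\E$. The system $X/\E$ has a product extension, and every factor map from $X$ to a system with a product extension factors through $X/\E$.
\end{theorem}
\begin{proof}
Let $\E$ be generated by $\C$. By Propositions~\ref{Proposition-Rows} and~\ref{Proposition-Product}, the quotient $X/\E$ has a product extension.

Let $\pi\colon X\to X'$ be any factor map such that $X'$ has a product extension. By Lemma~\ref{Lemma-Basic}(iii) and Theorem~\ref{Theorem-DS}, $\pi$ identifies all pairs in $\R_{S}\cup\R_{T}$. In particular it identifies those in $\C$, so it factors through $X/\E$. Taking $X'=X/\E$, we see that $\R_{S}\cup\R_{T}\subseteq\E$. Thus each of the four relations lies between $\C$ and $\E$.
\end{proof}

\section{Closed orbit-closure relations}\label{Section-Transitivity}
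We now give a condition under which $\R_{S,T}$ is equal to $\E$. As in~\cite{Shao-Ye, GGY}, transitivity comes from moving three vertices of a cube while the fourth stays fixed. We first do this at one generic point, and then carry the conclusion along the orbit closures of $S$ and $T$ separately.

\subsection*{The condition}
The \defn{orbit-closure relation} of $S$ is $\{(x,y)\mid y\in\Orb_{S}(x)\}$. It is transitive, and it is a dense subset of $\Q_{S}$. Hence it is closed if and only if it is equal to $\Q_{S}$. In that case it is symmetric, so that $\Q_{S}$ is an equivalence relation whose classes are the sets $\Orb_{S}(x)$.

Throughout this section, $(X,S,T)$ is a minimal system in which
\begin{enumerate}
\item[(O)] the orbit-closure relations of $S$ and of $T$ are both closed.
\end{enumerate}
Interchanging $S$ and $T$ only interchanges the two middle entries of a cube. So every statement below has a counterpart with the roles of $S$ and $T$ reversed.

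\begin{lemma}\label{Lemma-Equal}
We have $\R_{S}=\R_{T}=\R_{S,T}=\C$.
\end{lemma}
\begin{proof}
Let $(x,y,a,a)$ be a cube. Then $(y,a)\in\Q_{T}$, so $y\in\Orb_{T}(a)$ by (O). Applying powers of $1\times 1\times T\times T$ and passing to the limit shows that $(x,y,y,y)$ is a cube. Hence $\R_{S}\subseteq\C$, and likewise $\R_{T}\subseteq\C$. The other inclusions are in Lemma~\ref{Lemma-Basic}.
\end{proof}

We write $\R$ for this relation. It is symmetric and contained in $\Q_{S}\cap\Q_{T}$.

\subsection*{Moving three vertices}
Recall from~\cite{Auslander} that the \defn{enveloping semigroup} $E_{S}$ is the closure of $\{S^{n}\mid n\in\ZZ\}$ in $X^{X}$. It is a compact semigroup in which the maps $p\mapsto pq$ are continuous, and $E_{S}x=\Orb_{S}(x)$. By the Ellis--Numakura lemma, each of its non-empty closed subsemigroups contains an idempotent. Since $\R$ is closed and invariant, it is preserved by $p\times p$ for all $p\in E_{S}$.

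\begin{notation}
For $x\in X$, let $\F_{x}$ be the closure in $X^{3}$ of
\[
\{(S^{n}x,T^{m}x,S^{n}T^{m}x)\mid n,m\in\ZZ\}.
\]
It contains $(x,x,x)$, and it is preserved by $p\times 1\times p$ for $p\in E_{S}$ and by $1\times q\times q$ for $q\in E_{T}$. We write $x\rightsquigarrow y$ when $(y,y,y)\in\F_{x}$.
\end{notation}

\begin{lemma}\label{Lemma-Absorb}
If $(z,x)\in\R$ and $x\rightsquigarrow y$, then $(z,y)\in\R$.
\end{lemma}
\begin{proof}
The point $(z,x,x,x)$ is a cube. By Lemma~\ref{Lemma-Basic}(i), so is every point of $\{z\}\times\F_{x}$, and in particular $(z,y,y,y)$.
\end{proof}

\begin{lemma}\label{Lemma-Idempotent}
If $u\in E_{S}$ is idempotent and $(x,ux)\in\Q_{T}$, then $ux\rightsquigarrow x$.
\end{lemma}
\begin{proof}
Put $x'=ux$, so that $ux'=x'$. By (O) there are $q\in E_{T}$ and $p\in E_{S}$ with $qx'=x$ and $px'=x$. Applying $1\times q\times q$, then $u\times 1\times u$ and then $p\times 1\times p$, we stay inside $\F_{x'}$ and obtain
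\[
(x',x',x')\mapsto(x',x,x)\mapsto(x',x,x')\mapsto(x,x,x).\qedhere
\]
\end{proof}

\subsection*{Transitivity at a point}
We say that $\R$ is \defn{transitive at $y$} when $(x,y)\in\R$ and $(y,z)\in\R$ imply $(x,z)\in\R$. The Baire category argument in the next proof is the one behind the topological ergodic decomposition of~\cite{Akin-Glasner}.

\begin{lemma}\label{Lemma-Generic}
There is a point at which $\R$ is transitive.
\end{lemma}
\begin{proof}
For each member $O$ of a countable base of $X^{3}$, the set
\[
U_{O}=\{x\in X\mid\F_{x}\cap O\neq\emptyset\}
\]
is open, so its boundary is nowhere dense. Choose $y_{0}$ outside all these boundaries.

Suppose $(y_{0},\mathbf{c})$ is a cube, with $\mathbf{c}\in X^{3}$. For every basic open set $O$ containing~$\mathbf{c}$, the definition of $\Q_{S,T}$ shows that $y_{0}$ lies in the closure of $U_{O}$, hence in $U_{O}$ itself. Thus $\mathbf{c}\in\F_{y_{0}}$. In particular, $(y_{0},z)\in\R$ implies $y_{0}\rightsquigarrow z$, and Lemma~\ref{Lemma-Absorb} shows that $\R$ is transitive at $y_{0}$.
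\end{proof}

\begin{lemma}\label{Lemma-Spread}
If $\R$ is transitive at some $y'\in\Orb_{S}(y)$, then it is transitive at $y$.
\end{lemma}
\begin{proof}
Choose $r\in E_{S}$ with $ry=y'$, and consider
\[
\{pr\mid p\in E_{S},\ py'=y\}.
\]
This set is non-empty by (O), and it is closed, being a continuous image of a compact set. It is a semigroup: $(p_{1}r)(p_{2}r)=(p_{1}rp_{2})r$ and $p_{1}rp_{2}y'=p_{1}ry=y$. So it contains an idempotent $u=pr$, and $uy=y$.

Let $(x,y)$, $(y,z)\in\R$. Then $(rx,y')$, $(y',rz)\in\R$, so $(rx,rz)\in\R$ by assumption. Applying $p$ gives $(ux,uz)\in\R$.

Both $(x,y)$ and $(ux,y)=(ux,uy)$ belong to $\R$, hence to the equivalence relation~$\Q_{T}$. Therefore $(x,ux)\in\Q_{T}$, and $ux\rightsquigarrow x$ by Lemma~\ref{Lemma-Idempotent}. In the same way $uz\rightsquigarrow z$. Now Lemma~\ref{Lemma-Absorb} gives $(ux,z)\in\R$. Hence $(z,ux)\in\R$, and the same lemma gives $(z,x)\in\R$. By symmetry, $(x,z)\in\R$.
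\end{proof}

\begin{theorem}\label{Theorem-Transitivity}
Let $(X,S,T)$ be a minimal system in which the orbit-closure relations of $S$ and $T$ are closed. Then $\R_{S}=\R_{T}=\R_{S,T}$ is an equivalence relation, and its quotient is the maximal factor with a product extension.
\end{theorem}
\begin{proof}
Let $\R$ be transitive at $y_{0}$, as in Lemma~\ref{Lemma-Generic}. The set
\[
\{y\in X\mid(y,c)\in\Q_{S}\text{ for some $c\in\Orb_{T}(y_{0})$}\}
\]
is non-empty, closed, and invariant under $S$ and $T$. So it is all of $X$. Given $y\in X$, choose such a point $c$. By (O) we have $y_{0}\in\Orb_{T}(c)$ and $c\in\Orb_{S}(y)$. Lemma~\ref{Lemma-Spread}, applied first to $T$ and then to $S$, shows that $\R$ is transitive at $c$ and then at $y$. Thus $\R$ is a closed equivalence relation, and Theorem~\ref{Theorem-Generation} identifies the quotient.
\end{proof}

\section{Graphs as retracts}\label{Section-Retracts}
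We now show that, when (O) is assumed for $S$ only, the relation $\R_{S,T}$ can be as far from transitive as any closed relation. The systems are extensions of an odometer given by a function with discontinuities, a classical way of producing Toeplitz flows; see~\cite{Downarowicz}. Here the discontinuities fill one orbit closure of $T$, and the nearby orbits of $T$ oscillate along the edges of a prescribed graph.

\begin{definition}
A \defn{closed graph} $(K,G)$ is a non-empty compact metric space $K$ with a closed, reflexive and symmetric relation $G$. It is a \defn{retract} of a closed graph $(X,R)$ when there are continuous maps $\iota\colon K\to X$ and $\rho\colon X\to K$ such that
\[
\rho\circ\iota=1_{K},\qquad(\iota\times\iota)(G)\subseteq R\qquad\text{and}\qquad(\rho\times\rho)(R)\subseteq G.
\]
In that case $(a,b)\in G$ if and only if $(\iota(a),\iota(b))\in R$.
\end{definition}

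\subsection*{Admissible sequences}
Fix a closed graph $(K,G)$. A sequence of functions $f_{k}\colon\ZZ\to K$, for $k\geq 0$, is \defn{admissible} when it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] $f_{k}(m+3^{k})=f_{k}(m)$ and $(f_{k}(m),f_{k}(m'))\in G$ for all $k$, $m$ and $m'$.
\item[(A2)] For all $b\in K$ and $L\geq 1$, there are infinitely many $k$ such that every value of $f_{k}$ is within $1/L$ of $b$.
\item[(A3)] For all $(a,b)\in G$ and $L\geq 1$, there are infinitely many $k$ such that $f_{k}$ is within $1/L$ of $a$ on some $L$ consecutive integers, and within $1/L$ of $b$ on some $L$ consecutive integers.
\end{enumerate}

\begin{lemma}\label{Lemma-Admissible}
Every closed graph has an admissible sequence.
\end{lemma}
\begin{proof}
Choose a countable dense subset $D$ of $G$ which contains a dense subset of the diagonal. Let $(a_{k},b_{k})_{k\geq 0}$ be a sequence in $D$ in which each element of $D$ occurs infinitely often. For $0\leq m<3^{k}$ put
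\begin{equation}\label{Steps}
f_{k}(m)=\begin{cases}a_{k}&\text{if $m<3^{k}/2$,}\\ b_{k}&\text{otherwise,}\end{cases}
\end{equation}
and extend periodically. Then (A1) holds because $G$ is reflexive and symmetric. The diagonal elements of $D$ give (A2), and the density of $D$ gives (A3).
\end{proof}

\subsection*{The construction}
Fix an admissible sequence $(f_{k})$. Let $Z=\ZZ_{2}\times\ZZ_{3}$ be the product of the groups of $2$-adic and $3$-adic integers, and let $\nu$ be the $2$-adic valuation. By (A1), each $f_{k}$ extends to a locally constant function on $\ZZ_{3}$. So
\[
F(u,w)=f_{\nu(u)}(w)
\]
is defined and locally constant on the open set where $u\neq 0$. For $z$ in the dense subset $Z_{0}=(\ZZ_{2}\setminus\ZZ)\times\ZZ_{3}$ of $Z$, define an array $\xi_{z}\in K^{\ZZ^{2}}$ by
\[
\xi_{z}(i,j)=F(z+(i,j)).
\]
As $F$ is locally constant, $\xi_{z}$ is a \defn{Toeplitz array}: each of its entries is repeated along a coset of a subgroup of finite index in $\ZZ^{2}$.

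Let $X$ be the closure of $\{\xi_{z}\mid z\in Z_{0}\}$ in $K^{\ZZ^{2}}$. The shifts
\[
(S\xi)(i,j)=\xi(i+1,j+1)\qquad\text{and}\qquad(T\xi)(i,j)=\xi(i,j+1)
\]
generate all shifts of $\ZZ^{2}$. They satisfy $S\xi_{z}=\xi_{z+(1,1)}$ and $T\xi_{z}=\xi_{z+(0,1)}$, so $(X,S,T)$ is a system. It is a factor of the closure $\widetilde{X}$ of $\{(z,\xi_{z})\mid z\in Z_{0}\}$ in $Z\times K^{\ZZ^{2}}$, where $S$ and $T$ act on $Z$ by adding $(1,1)$ and $(0,1)$.

\begin{lemma}\label{Lemma-Minimal}
The homeomorphism $S$ of $X$ is minimal and uniquely ergodic.
\end{lemma}
\begin{proof}
Both properties pass to factors, so we may work in $\widetilde{X}$. By continuity of $F$, every $(z,\xi)\in\widetilde{X}$ with $z=(u,w)$ satisfies
\begin{equation}\label{Determined}
\xi(i,j)=F(z+(i,j))\qquad\text{whenever $u+i\neq 0$.}
\end{equation}
So the only point of $\widetilde{X}$ above $z\in Z_{0}$ is $(z,\xi_{z})$. By the Chinese remainder theorem, adding $(1,1)$ is a minimal rotation of $Z$. Hence a non-empty closed $S$-invariant subset of $\widetilde{X}$ projects onto $Z$. It therefore contains all points $(z,\xi_{z})$, and is equal to~$\widetilde{X}$. Similarly, an $S$-invariant probability measure projects to the Haar measure of $Z$. This determines it, since $Z_{0}$ has measure one.
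\end{proof}

\begin{notation}
For $\xi\in X$ we put $\rho(\xi)=\xi(0,0)$. For $a\in K$, let $\iota(a)\in K^{\ZZ^{2}}$ be the array
\[
\iota(a)(i,j)=\begin{cases}a&\text{if $i=0$,}\\F(i,j)&\text{if $i\neq 0$.}\end{cases}
\]
Both maps are continuous.
\end{notation}

\begin{lemma}\label{Lemma-Upper}
We have $(\rho\times\rho)(\Q_{T})\subseteq G$.
\end{lemma}
\begin{proof}
For $z=(u,w)\in Z_{0}$ and $m\in\ZZ$, the points $\rho(\xi_{z})$ and $\rho(T^{m}\xi_{z})$ are two values of the same function $f_{\nu(u)}$. They are $G$-related by (A1). The pairs $(\xi_{z},T^{m}\xi_{z})$ are dense in $\Q_{T}$, and $G$ is closed.
\end{proof}

We state the opposite estimate for cubes of any dimension $d\geq 2$. Given commuting homeomorphisms $T_{1}$, \dots, $T_{d}$ of $X$, write $\Q_{T_{1},\dots,T_{d}}$ for the closure of the set of all families
\[
\bigl(T_{1}^{e_{1}n_{1}}\cdots T_{d}^{e_{d}n_{d}}x\bigr)_{e\in\{0,1\}^{d}}\qquad(x\in X,\ n_{1},\dots,n_{d}\in\ZZ).
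\]

\begin{lemma}\label{Lemma-Lower}
Let $(a,b)\in G$ and $d\geq 2$, and put $T_{1}=\dots=T_{d-1}=S$ and $T_{d}=T$. The family with $\iota(a)$ at the vertex $0$ and $\iota(b)$ at all other vertices belongs to $\Q_{T_{1},\dots,T_{d}}$. In particular $\iota(K)\subseteq X$.
\end{lemma}
\begin{proof}
For $c\in K$ and $L\geq 1$, call $(u,w)\in Z_{0}$ \emph{$L$-close to $c$} when $u\in 2^{L}\ZZ_{2}$, $w\in 3^{L}\ZZ_{3}$, and $F(u,w+j)$ is within $1/L$ of $c$ for $|j|\leq L$. If $z_{L}$ is $L$-close to $c$ for each $L$, then $\xi_{z_{L}}$ converges to $\iota(c)$. Indeed, this is clear for the entries with $i=0$, and for the others it follows from the continuity of $F$ at $(i,j)$.

Fix $L$. By (A2), choose $L\leq k_{1}<\dots<k_{d-1}$ such that all values of each $f_{k_{s}}$ are within $1/L$ of $b$. By (A3), applied with $3^{L}+2L$ in place of $L$, there are $k>k_{d-1}$ and integers $w$, $w'$ divisible by $3^{L}$ such that
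\[
\dist(f_{k}(w+j),a)\leq 1/L\qquad\text{and}\qquad\dist(f_{k}(w'+j),b)\leq 1/L
\]
for $|j|\leq L$. Take $u\in\ZZ_{2}\setminus\ZZ$ with $\nu(u)=k$, and put
\[
n_{s}=2^{k_{s}}3^{L}\quad(1\leq s<d),\qquad n_{d}=w'-w.
\]
The family determined by $x=\xi_{(u,w)}$ and these exponents has $\xi_{z_{e}}$ at the vertex $e$, where
\[
z_{e}=\Bigl(u+\sum_{s<d}e_{s}n_{s},\ \ w+e_{d}n_{d}+\sum_{s<d}e_{s}n_{s}\Bigr).
\]
Each $z_{e}$ lies in $Z_{0}$, and its coordinates are divisible by $2^{L}$ and $3^{L}$, respectively.

Suppose $e_{s}=1$ for some $s<d$, and take the least such $s$. Then the first coordinate of $z_{e}$ has valuation $k_{s}$, so $z_{e}$ is $L$-close to $b$. The two remaining vertices give $(u,w)$ at $e=0$, which is $L$-close to $a$, and $(u,w')$, which is $L$-close to $b$. Letting $L\to\infty$ finishes the proof.
\end{proof}

\begin{theorem}\label{Theorem-Retract}
For every closed graph $(K,G)$ there is a system $(X,S,T)$, the orbit closure of a Toeplitz array in $K^{\ZZ^{2}}$, such that
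\begin{enumerate}
\item $S$ is minimal and uniquely ergodic;
\item $(K,G)$ is a retract of both $(X,\R_{S,T})$ and $(X,\R_{T})$.
\end{enumerate}
In particular, the $(S,T)$-regionally proximal relation of a minimal system need not be an equivalence relation.
\end{theorem}
\begin{proof}
Apply the construction to any admissible sequence; one exists by Lemma~\ref{Lemma-Admissible}. Then (i) is Lemma~\ref{Lemma-Minimal}. Clearly $\rho\circ\iota=1_{K}$. Lemma~\ref{Lemma-Lower} with $d=2$ and Lemma~\ref{Lemma-Basic}(iv) give
\[
(\iota\times\iota)(G)\subseteq\C\subseteq\R_{S,T}\subseteq\R_{T}\subseteq\Q_{T},
\]
and $\rho\times\rho$ sends $\Q_{T}$ into $G$ by Lemma~\ref{Lemma-Upper}. This proves (ii). If $G$ is not transitive, then neither is $\R_{S,T}$.
\end{proof}

\subsection*{Some examples}
The first one is a direct counterexample to transitivity.

\begin{example}[A subshift on three letters]\label{Example-Three}
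Let $K=\{0,1,2\}$, with $(a,b)\in G$ when $|a-b|\leq 1$. Let $(a_{k},b_{k})$ run periodically through $G$, and define $f_{k}$ by~\eqref{Steps}. Taking $z=(1/3,0)$, we see that $X$ is the orbit closure of the array
\[
\xi(i,j)=f_{\nu(3i+1)}(j).
\]
The pairs $(\iota(0),\iota(1))$ and $(\iota(1),\iota(2))$ belong to $\R_{S,T}$, while $(\iota(0),\iota(2))$ does not.

With $K=\{0,1,2,3\}$ and the same rule for $G$, none of $\R_{S,T}$, $\R_{T}$ and $\R_{S}$ is transitive. For the last one, note that $\R_{S}$ contains $(\iota\times\iota)(G)$. It does not contain $(\iota(0),\iota(3))$, because $\R_{S}\subseteq\Q_{T}\circ\Q_{T}$ and $(0,3)\notin G\circ G$.
\end{example}

\begin{example}[One minimal and one distal transformation]\label{Example-Distal}
Let $K=[0,2]$ and $G=[0,1]^{2}\cup[1,2]^{2}$. With $(a_{k},b_{k})$ as in the proof of Lemma~\ref{Lemma-Admissible}, put
\[
f_{k}(m)=a_{k}+(b_{k}-a_{k})\sin^{2}(\pi m/3^{k}).
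\]
This sequence is admissible: $f_{k}$ takes its values between $a_{k}$ and $b_{k}$, it varies by at most $\pi/3^{k}$ at each step, it equals $a_{k}$ at $0$, and it is within $\pi/3^{k}$ of $b_{k}$ at $(3^{k}-1)/2$. Hence $S$ is minimal and $\R_{S,T}$ is not transitive.

We claim that $T$ is distal, that is, two distinct points stay a positive distance apart under all powers of $T$. This property passes to factors~\cite{Auslander}, so it suffices to check it on $\widetilde{X}$. It is clear for points with different images in $Z$. By~\eqref{Determined}, two distinct points above $(u,w)$ exist only if $u=-i$ for an integer $i$, and then they differ only in the column $j\mapsto\xi(i,j)$. If $(u_{n},w_{n})\in Z_{0}$ tends to $(u,w)$, then $\nu(u_{n}+i)\to\infty$. The bound on the steps of $f_{k}$ now shows that this column is constant for each of the two points. Since $T$ shifts the column along itself, they stay apart.

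A distal homeomorphism partitions the space into minimal sets. So in Theorem~\ref{Theorem-Transitivity} it is not enough to ask that all orbit closures of $S$ and $T$ are minimal.
\end{example}

\begin{example}[Any countable number of steps]\label{Example-Ordinals}
For a closed graph $(K,G)$, put $G^{(0)}=G$. Let $G^{(\gamma+1)}$ be the topological closure of the transitive closure of $G^{(\gamma)}$, and at limit ordinals take the closure of the union. This sequence eventually reaches the closed equivalence relation generated by $G$. The same hierarchy is used for entropy pairs in~\cite{Barbieri}. If $(K,G)$ is a retract of $(X,R)$ then, by induction, $(K,G^{(\gamma)})$ is a retract of $(X,R^{(\gamma)})$ through the same maps.

Let $\alpha\geq 1$ be a countable ordinal, and let $K$ be the space of ordinals $[0,\omega^{\alpha}]$. Write $G_{\gamma}$ for the symmetric relation which relates $\beta\leq\beta'$ when $\beta'\leq\beta+\omega^{\gamma}$. It is closed, because a sequence converging to $\beta$ is eventually at most $\beta$. Its transitive closure relates $\beta\leq\beta'$ exactly when $\beta'<\beta+\omega^{\gamma+1}$, and the closure of that relation is $G_{\gamma+1}$. Likewise, at a limit ordinal $\lambda$ the union of the $G_{\gamma}$ with $\gamma<\lambda$ is dense in $G_{\lambda}$. So for $G=G_{0}$ we have $G^{(\gamma)}=G_{\gamma}$, and in the system of Theorem~\ref{Theorem-Retract}
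\[
(\iota(0),\iota(\omega^{\alpha}))\in\R_{S,T}^{(\gamma)}\quad\Leftrightarrow\quad\gamma\geq\alpha.
\]
Thus at least $\alpha$ steps are needed to reach the relation $\E$ of Theorem~\ref{Theorem-Generation}. Already for $\alpha=1$, the transitive closure of $\R_{S,T}$ is not closed, and no finite power of $\R_{S,T}$ is an equivalence relation.
\end{example}

\begin{example}[More transformations]\label{Example-Higher}
Let $T_{1}$, \dots, $T_{d}$ be commuting homeomorphisms. Following~\cite{CDM}, put $(x,y)\in\R_{T_{s}}$ when some element of $\Q_{T_{1},\dots,T_{d}}$ has $x$ at the vertex $0$, has $y$ at the neighbouring vertex in direction $s$, and has equal entries at the two ends of every other edge in that direction. The intersection of these $d$ relations is $\R_{T_{1},\dots,T_{d}}$.

In the system of Theorem~\ref{Theorem-Retract}, take $(T_{1},\dots,T_{d})=(S,\dots,S,T)$. The family in Lemma~\ref{Lemma-Lower} works for all directions at once, so
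\[
(\iota\times\iota)(G)\subseteq\R_{T_{1},\dots,T_{d}}\subseteq\R_{T_{d}}\subseteq\Q_{T}.
\]
By Lemma~\ref{Lemma-Upper}, $(K,G)$ is a retract of $(X,\R_{T_{1},\dots,T_{d}})$. Hence for every $d\geq 2$ there is a minimal system in which $\R_{T_{1},\dots,T_{d}}$ is not an equivalence relation.
\end{example}

\begin{remark}
In all these examples the relation $\Q_{T}$ itself is not transitive. We do not know whether $\R_{S,T}$ is an equivalence relation whenever both $\Q_{S}$ and $\Q_{T}$ are. That hypothesis is implied by (O), but the proof of Theorem~\ref{Theorem-Transitivity} also uses that the equivalence classes are orbit closures.
\end{remark}

\end{document}
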